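\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Selecting the Right Agent among Many}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal without transfers or commitment repeatedly gives a task to one of $n$ agents. Every agent wants the task and privately knows whether he is qualified for it. De Clippel, Eliaz, Fershtman, and Rozen (2021) determined when she can attain her first-best with two agents and left larger pools open. We show that large pools support the exact first-best if and only if the discount factor exceeds $1/(1+\theta(\alpha-\beta))$, where $\theta$ is the second-lowest probability of being qualified and $\alpha-\beta$ is the effect of qualification on success. With identical agents, we determine the critical discount factor up to an error $o((1-\theta)^n)$. For every pool of $n\ge3$ identical agents, we also characterize when some discount factor suffices, and we show that the last-resort rule, which is optimal for two agents, never minimizes the required patience.
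\end{abstract}

\section{Introduction}

Organizations often have more volunteers for an attractive assignment than people suited to it. A consultant knows better than her firm whether a new client fits her expertise, but she would like to lead the engagement either way. When pay cannot be adjusted, the only reason to stand aside today is a better chance of being chosen later. Those chances come from a fixed total that all candidates share. When are they enough to put the right person on every task?

We study this question in the model of \citet{CEFR}. In each period, agent $i$ is qualified with probability $\theta_i$, which we call his ability. He observes his qualification privately and decides whether to apply. The principal selects an applicant, who succeeds with probability $\alpha$ if qualified and $\beta<\alpha$ otherwise. Her first-best is to select a qualified agent whenever one exists, and some agent in all other periods. With two agents, de Clippel et al.\ show that an equilibrium attains it if and only if the agents' discount factor satisfies
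\[
\delta\ge\frac{1}{\beta+(\theta_1+\theta_2)(\alpha-\beta)}.
\]
Their Markovian Last Resort rule works throughout this region. With more agents, they leave open both the first-best region and whether any rule improves on theirs.

Our main result determines the patience required in large pools, for arbitrary abilities. Let $\theta$ be the second-lowest ability. If
\[
\delta>\frac{1}{1+\theta(\alpha-\beta)},
\]
then every sufficiently large pool supports the first-best. If the inequality fails, then no pool of any size does. For $n$ identical agents, we also identify the leading correction: the critical discount factor $\delta^*$ satisfies
\[
1/\delta^*=1+\theta(\alpha-\beta)-(1-\beta+o(1))(1-\theta)^{n-1}.
\]
The first-best is attained exactly, with probability one in every period.

The difficulty is that an exact first-best leaves no history at which incentives may lapse. An agent who keeps standing aside must keep being rewarded, until he reaches the highest payoff he can be promised. Even there he must be willing to stand aside again, and so must his rivals, who share what remains. The constraints on this best-placed agent give our necessary condition. Our construction shows that all other constraints together cost almost nothing more. It places at most one incumbent at the top and disciplines him by dismissal after failure. It disciplines his main rivals through a queue in which applying costs one's place, and it sends dismissed incumbents to the end of a slowly moving line.

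Two further results hold for each number $n\ge3$ of identical agents. First, the first-best is attainable at some discount factor if and only if
\[
(1-\theta)^{n-1}<\frac1n<\frac{\theta(\alpha-\beta)}{1-\beta}.
\]
Second, whenever this condition holds, the first-best is attainable on a strictly larger set of discount factors than under the last-resort rule. We do not obtain a closed form for $\delta^*$ at a given finite $n\ge3$.

\paragraph{Related literature.} The closest work is \citet{CEFR}. Besides solving the two-agent case, they give conditions under which their rule extends to many agents and compare it with a class of hierarchical rules. They also observe that the first-best fails if the agents can jointly secure too much by always applying, which is the source of the inequality $(1-\theta)^{n-1}<1/n$. Our results concern all perfect public equilibria and come with matching constructions.

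\citet{JV} solve a moral-hazard assignment problem for any number of workers and note that the corresponding adverse-selection region is unknown. We adapt two of their techniques. One is to bound an agent's discounted assignment frequency by examining histories at which it approaches its supremum. The other is a persistent rotation order, which governs our line. In their model only the assignee faces an incentive constraint. Here $n-1$ agents face one at the same time, and the queue serves to meet those constraints.

\citet{LMP} and \citet{LR} study repeated delegation to one biased agent. In the latter paper, too, the agent shows restraint only if his discounted gain from future good projects outweighs a bad project today. \citet{AB} use future market shares to obtain exact first-best collusion between two privately informed firms. \citet{JS}, \citet{BGS}, and \citet{BJ} obtain approximate efficiency without money as the horizon or patience grows, whereas our main result keeps patience bounded.

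We use self-generation \citep{APS} throughout. Our result for patient agents uses the half-space method of \citet{FL} and \citet{FLM}. Balanced charges based on expected gains go back to \citet{AGV}, and the implementation of interim selection probabilities is the subject of \citet{Border}.

\section{Model}\label{sec:model}

A principal faces agents $1,\dots,n$, with $n\ge2$, in periods $t=0,1,\dots$. Their commonly known abilities are $0<\theta_1\le\dots\le\theta_n<1$. Each period begins with a draw from a public randomization device, which can carry out any finite lottery. Each agent $i$ then privately learns whether he is qualified. This happens with probability $\theta_i$, independently across agents and periods. The agents simultaneously decide whether to apply, and the principal selects one applicant or nobody. A selected agent succeeds with probability $\alpha$ if qualified and $\beta$ otherwise, where $0\le\beta<\alpha<1$. Applications, selections, and outcomes are public.

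An agent receives one when selected and zero otherwise. He maximizes his expected discounted average payoff, with discount factor $\delta\in(0,1)$. The principal maximizes discounted profit. Her profit is zero if she selects nobody. It is positive in expectation if she selects an unqualified agent, and higher in expectation if she selects a qualified one.

An \emph{equilibrium} is a perfect public equilibrium: applications depend on the public history and current qualification, and selections depend on the public history and current applications. It is \emph{first-best} if, in every period on path, somebody is selected and that agent is qualified whenever any agent is. Write
\begin{equation}\label{eq:notation}
c:=\frac{1-\delta}{\delta},\qquad
\lambda:=\frac{\alpha-\beta}{1-\beta},\qquad
a_i:=\prod_{j\ne i}(1-\theta_j),\qquad
\theta:=\theta_2,\qquad \rho:=1-\theta.
\end{equation}
Thus $c$ measures impatience, $\lambda\in(0,1)$ measures how informative a failure is, and $a_i$ is the probability that none of $i$'s rivals is qualified.

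We describe one period of first-best play by a \emph{plan}. A plan names a \emph{last resort}, who always applies. All other agents are \emph{discerning}: they apply if and only if they are qualified. The plan has a possibly random selection rule, which picks a discerning applicant if there is one and the last resort otherwise. It also has a continuation payoff $w\in\R^n$ for each public outcome that can result.

For a discerning agent $i$, let $P_i$ be his probability of selection if he applies. Let $W_i^0$, $W_i^Q$, and $W_i^U$ be the expectations of $w_i$ when he abstains, applies while qualified, and applies while unqualified. The plan is \emph{incentive compatible} if
\begin{equation}\label{eq:ic}
cP_i+W_i^U\le W_i^0\le cP_i+W_i^Q
\end{equation}
for each discerning $i$. It \emph{generates} the payoff $u=\delta(cp+\E w)$, where $p$ is the vector of ex ante selection probabilities. For a discerning agent, this reads
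\begin{equation}\label{eq:pk}
(1+c)u_i=\theta_i(cP_i+W_i^Q)+(1-\theta_i)W_i^0.
\end{equation}
A nonempty bounded set $\U\subset\R^n$ is \emph{self-generating} if each of its points is generated by an incentive-compatible plan with continuation payoffs in $\conv\U$.

\begin{lemma}[Recursive structure]\label{lem:rec}
The following hold.
\begin{enumerate}
\item In a first-best equilibrium, play and continuation payoffs at each on-path history, taken after the public draw, form an incentive-compatible plan.
\item A first-best equilibrium exists if and only if a self-generating set exists.
\item If a first-best equilibrium exists at $c$, then one exists at each $c'\in(0,c)$.
\end{enumerate}
\end{lemma}

Let $c^*$ be the supremum of the values of $c$ at which a first-best equilibrium exists, with $c^*:=0$ if there are none. The critical discount factor is $\delta^*:=1/(1+c^*)$. All proofs are in Appendix~\ref{app}.

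\section{The first-best region}\label{sec:main}

Let $r$ be the number of agents whose ability is at least $\theta$. Thus $r=n$ if $\theta_1=\theta_2$, and $r=n-1$ otherwise.

\begin{theorem}[The patience threshold]\label{thm:main}
Fix $\alpha$, $\beta$, and the second-lowest ability $\theta$.
\begin{enumerate}
\item For every $n\ge2$, a first-best equilibrium exists only if
\[
c\le\theta(\alpha-\beta)-(1-\beta)\prod_{j=2}^n(1-\theta_j).
\]
\item For every $\varepsilon>0$, there is $n_0=n_0(\alpha,\beta,\theta,\varepsilon)$ such that, for all $n\ge n_0$ and all ability profiles with $\theta_2=\theta$, a first-best equilibrium exists if
\[
c\le\theta(\alpha-\beta)-(1+\varepsilon)(1-\beta)(1-\theta)^{r-1}.
\]
\end{enumerate}
Hence all sufficiently large pools support the first-best if $c<\theta(\alpha-\beta)$, and no pool does otherwise. With identical agents, as $n\to\infty$,
\begin{equation}\label{eq:sharp}
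c^*=\theta(\alpha-\beta)-(1-\beta+o(1))(1-\theta)^{n-1}.
\end{equation}
\end{theorem}

The equilibrium behind part 2 has the following form when agents are identical. The appendix specifies its probabilities and covers unequal abilities.

\begin{definition}[Incumbent--queue rule]\label{def:rule}
Agents hold ranks $1,\dots,n$, and rank $n$ is the last resort. The first $K$ ranks form the \emph{core} and the others form the \emph{line}. Play is in one of the phases $0,\dots,T$. In phase $0$, rank $1$ is the \emph{incumbent} and the rest of the core is the \emph{queue}. In the other phases, the whole core is the queue.

The principal selects the incumbent if he applies. Failing that, she selects an applicant from the queue by a random priority order, and failing that, the first applicant in the line. Ranks then change in three steps.
\begin{enumerate}
\item With a probability that depends on the phase, the queue is \emph{reshuffled}: its applicants move behind its other members, and order within each group is preserved.
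\item Phase $0$ continues until the incumbent is selected and fails. He then moves to rank $n$, everyone else advances one rank, and phase $T$ begins. Each phase $j\ge1$ lasts one period and leads to phase $j-1$. At the end of phase $1$, a lottery moves one queue member to rank $1$.
\item With a small probability, an agent who abstained in the line exchanges ranks with an agent who was in the queue.
\end{enumerate}
\end{definition}

Theorem~\ref{thm:main} identifies the discount factors at which some pool is large enough. Our second result identifies the pools for which some discount factor is high enough.

\begin{theorem}[Patient agents]\label{thm:patient}
With $n\ge3$ identical agents, $c^*>0$ if and only if
\begin{equation}\label{eq:patient}
(1-\theta)^{n-1}<\frac1n<\lambda\theta.
\end{equation}
\end{theorem}

As the next section explains, the outer terms in \eqref{eq:patient} are a floor and a ceiling on an agent's first-best payoff. The condition says that an equal share lies strictly between them.

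\section{Extremal payoffs and queue incentives}\label{sec:sketch}

This section states the two estimates behind Theorem~\ref{thm:main} and explains how they fit together. Fix a first-best equilibrium, and let $B_i$ be the supremum of agent $i$'s continuation payoff over on-path histories.

\begin{lemma}[Floor and ceiling]\label{lem:bounds}
Agent $i$'s payoff is at least $a_i$ at every on-path history, and strictly more whenever he is discerning. If he is discerning at some on-path history, then
\begin{equation}\label{eq:two}
B_i\le\lambda\theta_i
\qquad\text{and}\qquad
cB_i\le\theta_i(\alpha-\beta)(B_i-a_i).
\end{equation}
In that case, $c\le\theta_i(\alpha-\beta)-(1-\beta)a_i$.
\end{lemma}

Near his best payoff, an agent cannot be given a better future for abstaining. His payoff must therefore be sustained by the advantage that a qualified applicant has over an unqualified one, which is at most $(\alpha-\beta)(B_i-a_i)$. Only a permanent last resort escapes this constraint. There can be only one such agent, so the second-lowest ability matters.

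In our construction, the incumbent's payoff is close to the ceiling, and dismissal takes it close to the floor. The pause of $T$ periods after each dismissal slows the line, so that a dismissed agent remains the last resort for a long time. This yields the constant $1-\beta$ in \eqref{eq:sharp}.

The remaining problem is to discipline the queue. Suppose that it has $d\ge2$ members, and that ending a reshuffle in place $k$ is worth $x_k$. For the member now in place $k$, the numbers of abstainers ahead of and behind him are independent variables $X_k\sim\mathrm{Bin}(k-1,\rho)$ and $Y_k\sim\mathrm{Bin}(d-k,\rho)$. A reshuffle is worth
\[
(Ax)_k:=\E x_{1+X_k}\ \text{ if he abstains},\qquad
(Rx)_k:=\E x_{k+Y_k}\ \text{ if he applies}.
\]
For an exponent $s\in(0,1]$, and with the convention $x_{d+1}:=0$, define
\[
|x|:=\sum_{k=1}^d x_k,\qquad
\mu(x):=\sum_{k=1}^d k^sx_k,\qquad
\gap(x):=\min_{1\le k\le d}(x_k-x_{k+1}).
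\]
The total expected charge that a reshuffle imposes on applicants is $G(x):=\theta|Ax-Rx|$.

\begin{lemma}[Queue estimates]\label{lem:queue}
Suppose that $x_1\ge\dots\ge x_d\ge0$. Then $Ax$ is nonincreasing, $x_k\le(Ax)_k\le x_1$ for all $k$, and
\begin{gather}
\min\{\theta,\rho\}\gap(x)\le(Ax-Rx)_k\le x_1,\label{eq:q1}\\
G(x)=|Ax|-|x|,\qquad
0\le\frac{\theta}{\rho}|x|-G(x)\le\frac{\mu(x)}{\rho^{1+s}d^s},\label{eq:q2}\\
\mu(Ax)\le\rho^{-1-s}\mu(x).\label{eq:q3}
\end{gather}
\end{lemma}

By \eqref{eq:q2}, if payoffs are concentrated toward the front of the queue, a reshuffle charges about $\theta/\rho$ times their total. Since $c<\theta$, this is more than enough to offset the queue's total gain from applying. We choose the reshuffling probability to offset that gain exactly. We then make each member's chance of selection proportional to his own charge, so that every member is indifferent.

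Concentration must also be preserved over time. Each reshuffle spreads value toward the back, because members there anticipate advancing. The lottery for incumbency restores value to the front. Inequality \eqref{eq:q3} lets us balance these effects by a fixed-point argument.

\section{Implications}\label{sec:implications}

\subsection{The size and composition of the pool}

Numbers can compensate for poor information. For any $\theta$ and any $\alpha>\beta$, condition \eqref{eq:patient} holds once $n$ is large enough. They cannot compensate fully for impatience, since $c^*<\theta(\alpha-\beta)$ in every pool. The distance to this limit vanishes exponentially in $n$.

The limit depends on a single ability. One weak agent is harmless, because he can serve as the permanent last resort. A second weak agent lowers the limit however able the others are. The principal must discover when he alone is qualified, and so she must at some point give him a reason to abstain.

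\subsection{The limits of the last-resort rule}

Under the Markovian Last Resort rule of \citet{CEFR}, the principal selects uniformly among discerning applicants. A discerning agent who fails exchanges roles with the last resort, and roles otherwise stay the same. With identical agents, define
\[
c^{\mathrm{LR}}:=\frac{(1-\beta)(1-n\rho^{n-1})-n(1-\alpha)(1-\rho^{n-1})}{n-1}.
\]
The rule is an equilibrium if and only if $c\le c^{\mathrm{LR}}$; the appendix rederives this condition for completeness. In particular, it is not an equilibrium at any discount factor when $n\ge(1-\beta)/(1-\alpha)$. In a large pool, an ordinary agent has little to lose, and the next failure soon releases him from punishment.

\begin{proposition}[Strict improvement]\label{prop:lr}
With $n\ge3$ identical agents, $c^*>\max\{0,c^{\mathrm{LR}}\}$ whenever \eqref{eq:patient} holds.
\end{proposition}

The optimality of the rule is therefore special to two agents. With a third, the principal can reward one discerning agent at another's expense without softening the last resort's punishment.

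The difference can be large. Let $\theta=1/2$, $\alpha=4/5$, and $\beta=1/5$. The last-resort rule is then not an equilibrium for any $n$ or $\delta$. Yet three sufficiently patient agents support the first-best, and a large pool supports it at any $\delta>10/13$.

\section{Concluding comments}

We have determined how much patience a large pool needs to support the exact first-best, and how many identical agents are needed when patience is plentiful. Two questions remain open.

\paragraph{Small pools.} For a given small $n\ge3$, our results determine whether $c^*$ is positive with identical agents and bound it, but do not give its value. We have also made no attempt to keep $n_0$ in Theorem~\ref{thm:main} small.

\paragraph{Unknown abilities.} The two-agent equilibrium of de Clippel et al.\ is belief-free. Ours uses public lotteries that depend on the abilities. We do not know whether the same threshold can be reached without that knowledge.

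\appendix
\section{Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:rec}}

\emph{Part 1.} Fix an on-path history. Each agent must apply when qualified, since he may be the only qualified agent. Somebody must apply when nobody is qualified. Applications are independent, so some agent $\ell$ applies with probability one when unqualified.

Suppose that another agent $i$ applies with positive probability when unqualified. Then some set of applicants containing $i$ and $\ell$ has positive probability both when only $i$ is qualified and when only $\ell$ is qualified. The principal cannot select correctly in both cases. Hence all agents other than $\ell$ are discerning. Because $\ell$ may be unqualified, the principal must select a discerning applicant when there is one.

Since $\theta_i$ and $\alpha$ lie in $(0,1)$, a discerning agent's deviation leads only to on-path histories. His one-period incentive constraints are \eqref{eq:ic}.

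\emph{Part 2.} By part 1, the on-path payoff vectors of a first-best equilibrium form a self-generating set. Conversely, given a self-generating set $\U$, start at any of its points and play the associated plan. Realize each continuation payoff as a finite public lottery over $\U$, and repeat. By boundedness, the promised payoffs are the actual payoffs. By \eqref{eq:ic}, no discerning agent gains from a one-period deviation.

After any observable deviation, switch from the next period onward to a repeated stage equilibrium. In it, everyone always applies and the principal follows a fixed priority order, headed by someone other than the agent who was last resort at the time of the deviation. A last resort who abstains thus receives zero, so he prefers to apply. If he does abstain, the principal selects any applicant in that period. On path, the principal's selection is myopically optimal and her continuation payoff is the highest feasible one. The one-shot deviation principle completes the argument.

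\emph{Part 3.} Suppose that a plan with continuation $w$ generates $u\in\U$ at $c$. Replace $w$ by $(c'/c)w+(1-c'/c)u\in\conv\U$. The new plan satisfies \eqref{eq:ic} and generates $u$ at $c'$.\qed

\subsection{Proof of Lemma~\ref{lem:bounds}}

If agent $i$ always applies, play stays on path. As the last resort, he is selected with probability $a_i$. When the last resort is $\ell\ne i$, he is selected with probability at least $a_i/(1-\theta_\ell)>a_i$. This proves the first claim.

Suppose that he is discerning at some on-path history, so that $B_i>a_i$. As the last resort, his payoff is at most $(1-\delta)a_i+\delta B_i<B_i$. Hence $B_i$ is also the supremum of his payoffs over histories at which he is discerning. Fix such a history. All his continuation payoffs lie in $[a_i,B_i]$.

Let $W_i^+$ be the expected continuation payoff he would obtain by applying if he were certain to succeed when selected. Since $\alpha=(1-\lambda)\beta+\lambda$, we have $W_i^Q=(1-\lambda)W_i^U+\lambda W_i^+$. By \eqref{eq:ic},
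\[
cP_i+W_i^Q\le(1-\lambda)W_i^0+\lambda(cP_i+W_i^+)\le B_i+\lambda c.
\]
Equation \eqref{eq:pk} gives $(1+c)u_i\le B_i+\theta_i\lambda c$. Taking the supremum yields $B_i\le\lambda\theta_i$.

Qualification changes only the probability of success after selection. Therefore $W_i^Q-W_i^U\le(\alpha-\beta)(B_i-a_i)$. By \eqref{eq:ic} and \eqref{eq:pk},
\[
(1+c)u_i\le W_i^0+\theta_i(W_i^Q-W_i^U)\le B_i+\theta_i(\alpha-\beta)(B_i-a_i).
\]
Taking the supremum gives the second inequality in \eqref{eq:two}. Together, the two inequalities imply
\[
c\le\theta_i(\alpha-\beta)\Bigl(1-\frac{a_i}{\lambda\theta_i}\Bigr)=\theta_i(\alpha-\beta)-(1-\beta)a_i,
\]
as claimed.\qed

\subsection{Proof of Lemma~\ref{lem:queue}}

The variable $X_k$ is stochastically increasing in $k$, and $1+X_k\le k\le k+Y_k$. This gives the monotonicity of $Ax$ and the bounds on $(Ax)_k$. The places $1+X_k$ and $k+Y_k$ coincide with probability $\rho^{k-1}\theta^{d-k}\le\max\{\theta,\rho\}$, which gives \eqref{eq:q1}.

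A reshuffle permutes the places, so $\rho|Ax|+\theta|Rx|=|x|$. Hence $G(x)=|Ax|-|x|$.

Let $Z_j$ be the index of the $j$th success in independent trials with success probability $\rho$. Then $\Pr(Z_j=k)=\rho\Pr(X_k=j-1)$. For any function $\phi$, it follows that
\[
\sum_{k=1}^d\phi(k)(Ax)_k=\frac1\rho\sum_{j=1}^d x_j\,\E\bigl[\phi(Z_j)\mathbf 1\{Z_j\le d\}\bigr].
\]
Since $\E Z_j=j/\rho$, Jensen's inequality gives $\E Z_j^s\le(j/\rho)^s$. Markov's inequality then gives $\Pr(Z_j>d)\le(j/(\rho d))^s$. Taking $\phi=1$ proves the bounds in \eqref{eq:q2}, and taking $\phi(k)=k^s$ proves \eqref{eq:q3}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

At any on-path history, at least one of agents $1$ and $2$ is discerning. Since $\theta_1\le\theta_2$ and $a_1\le a_2$, Lemma~\ref{lem:bounds} gives $c\le\theta_2(\alpha-\beta)-(1-\beta)a_1$. This is part 1.

The final assertions of the theorem follow directly from parts 1 and 2. We prove part 2 in six steps. The first four construct a table of payoffs, and the last two show that it is self-generating.

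\paragraph{Step 1: Parameters.}
Put $\bar c:=\theta(\alpha-\beta)$ and $\bar\delta:=1/(1+\bar c)$. By Lemma~\ref{lem:rec}, it suffices to treat
\begin{equation}\label{eq:cchoice}
c=\bar c-(1+\varepsilon)(1-\beta)\rho^{r-1},
\end{equation}
which is positive for large $n$. Define
\[
K:=\lfloor r/2\rfloor,\qquad f:=\theta(1-\alpha),\qquad
\gamma:=\frac{f}{c+f},\qquad
\chi_0:=\frac{\rho}{1-\lambda\theta+f\lambda\theta}.
\]
Note that $\bar c/(\bar c+f)=\lambda$, and that $\chi_0<1$ because $\lambda<1$. Choose an integer $T\ge1$, and then $s\in(0,1/2]$, such that
\begin{equation}\label{eq:Ts}
\bar\delta^{\,T}<\min\Bigl\{\rho^3,\frac{\rho\varepsilon}{2+\varepsilon}\Bigr\},
\qquad
q:=\rho^{-s(T+1)}\bigl(\bar\delta+(1-\bar\delta)\chi_0\bigr)<1.
\end{equation}
Neither depends on $n$.

Below, $O$, $o$, and $\Omega$ refer to $n\to\infty$, and $\Omega$ denotes a lower bound with a positive constant. All estimates depend only on $(\alpha,\beta,\theta,\varepsilon)$. In particular, they are uniform over ability profiles and over the set $\mathcal Z$ of Step 3. We take $n$ large without further mention.

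Let $\nu$ be the probability distribution on $\{1,\dots,K\}$ with $\nu_k$ proportional to $(k+\sqrt K)^{-2}$. These weights sum to $(1+o(1))K^{-1/2}$, so
\begin{equation}\label{eq:nu}
\nu_1=O(K^{-1/2}),\qquad \gap(\nu)=\Omega(K^{-3}),\qquad \mu(\nu)=O(K^{s/2}).
\end{equation}
Finally, set
\begin{equation}\label{eq:tau}
\tau:=c\sum_{k=K+1}^{r-1}\rho^k+c\,a_1\mathbf 1\{r=n-1\}=O(\rho^K).
\end{equation}
This will be the expected cost of the bonuses paid to the line.

\paragraph{Step 2: One period of the queue.}
The queue's length $d$ and its total selection probability $\pi$ will take one of two values:
\[
(d,\pi)=(K,\,1-\rho^K)\qquad\text{or}\qquad(d,\pi)=\bigl(K-1,\,\rho(1-\rho^{K-1})\bigr).
\]
For $x\in\R^d$ with $G(x)>0$, use the corresponding $\pi$ to define
\begin{gather*}
\sigma(x):=\frac{c\pi}{G(x)},\qquad
p(x):=(1-\rho^d)\frac{\theta(Ax-Rx)}{G(x)},\\
\Phi(x):=\delta\Bigl[(1-\sigma(x))x+\sigma(x)Ax-\frac{\tau}{d}\mathbf 1\Bigr].
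\end{gather*}
Suppose that, for a constant $\chi\in(0,1]$,
\begin{equation}\label{eq:regular}
\gap(x)=\Omega(K^{-3}),\quad x_1=O(K^{-1/3}),\quad
\mu(x)=O(K^{2s/3}),\quad \frac{\pi}{|x|}=\chi+o(1).
\end{equation}
By \eqref{eq:q2}, $G(x)=(\theta/\rho)|x|+o(1)$, which is bounded and bounded away from zero. Thus $\sigma(x)=(\alpha-\beta)\rho\chi+o(1)$ is bounded away from both zero and one. Lemma~\ref{lem:queue} now gives
\begin{gather}
\gap(\Phi(x))=\Omega(K^{-3}),\qquad \Phi(x)_1\le\delta x_1,\qquad \Phi(x)_d\ge\delta(x_d-\tau),\label{eq:phi1}\\
|\Phi(x)|=\delta(|x|+c\pi-\tau),\label{eq:phi2}\\
\mu(\Phi(x))\le\rho^{-s}\bigl(\bar\delta+(1-\bar\delta)\chi+o(1)\bigr)\mu(x).\label{eq:phi3}
\end{gather}
For the first bound, use $\gap(\Phi(x))\ge\delta[(1-\sigma)\gap(x)-\tau]$. For \eqref{eq:phi3}, use
\[
1-\sigma+\sigma\rho^{-1-s}\le\rho^{-s}(1+\sigma\theta/\rho)=\rho^{-s}(1+\bar c\chi+o(1)).
\]

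We also need $p(x)$ to be feasible. If $d$ agents each apply independently with probability $\theta$, a priority order selects them with probabilities that permute $(\theta,\theta\rho,\dots,\theta\rho^{d-1})$. By the theorem of \citet{Rado}, a vector $p$ is a convex combination of these permutations if and only if
\[
\sum_{k\in C}p_k\le1-\rho^{\#C}\quad\text{for all }C\subseteq\{1,\dots,d\},
\]
with equality for the full set. For $p(x)$, the equality holds by definition. By \eqref{eq:q1}, every coordinate of $p(x)$ is both $\Omega(K^{-3})$ and $O(K^{-1/3})$. If $1\le\#C\le K^{1/4}$, the sum is $o(1)$ and hence at most $\theta\le1-\rho^{\#C}$. If $C$ is a larger proper subset, the sum is at most $1-\Omega(K^{-3})\le1-\rho^{\#C}$. So a random priority order implements $p(x)$.

\paragraph{Step 3: A fixed point.}
Let $\mathcal Z$ be the set of $(M,y)\in\R\times\R^{K-1}$ such that
\begin{gather*}
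M-\lambda\theta\in[-K^{-1},K^{-1}],\qquad K^{-1/3}\ge y_1\ge\dots\ge y_{K-1}\ge0,\\
e:=|y|-(1-\lambda\theta)\in[-K^{-1/2},K^{-1/2}],\qquad \mu(y)\le K^{2s/3}.
\end{gather*}
Here $M$ and $y$ are candidate payoffs for the incumbent and the queue in phase $0$. The set is compact and convex. It is nonempty: take $M=\lambda\theta$ and spread $1-\lambda\theta$ evenly over the first $\lceil\sqrt K\rceil$ places.

Fix $(M,y)\in\mathcal Z$, and put $F_k:=\nu_1+\dots+\nu_k$, with $F_0:=0$. Define $x^1\in\R^K$ by
\begin{equation}\label{eq:x1}
x^1_k:=\nu_kM+F_{k-1}y_{k-1}+(1-F_k)y_k,
\end{equation}
where $y_0$ and $y_K$ have zero coefficients. This is the value of rank $k$ just before a rank drawn from $\nu$ is moved to the front. For $k<K$,
\[
x^1_k-x^1_{k+1}=(\nu_k-\nu_{k+1})(M-y_k)+F_{k-1}(y_{k-1}-y_k)+(1-F_{k+1})(y_k-y_{k+1}),
\]
and $x^1_K\ge\nu_KM$. Hence $\gap(x^1)=\Omega(K^{-3})$. By \eqref{eq:nu} and $(k+1)^s\le k^s+1$,
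\begin{gather*}
x^1_1\le(1+o(1))K^{-1/3},\qquad |x^1|=M+|y|=1+e+O(K^{-1}),\\
\mu(x^1)\le M\mu(\nu)+\mu(y)+|y|\le(1+o(1))K^{2s/3}.
\end{gather*}

For $j=1,\dots,T$, define $u^j:=\Phi(x^j)$, and for $j<T$ put $x^{j+1}:=u^j$. By induction using \eqref{eq:phi1}--\eqref{eq:phi3}, each $x^j$ satisfies \eqref{eq:regular} with $\chi=1$. Since $T$ is fixed, we obtain
\begin{gather*}
\gap(u^T)=\Omega(K^{-3}),\qquad u^T_1\le K^{-1/3},\qquad |u^T|=1+\delta^Te+O(K^{-1}),\\
\mu(u^T)\le(\rho^{-sT}+o(1))K^{2s/3}.
\end{gather*}
In particular, $0\le u^T_K\le|u^T|/K=O(K^{-1})$.

Next define
\begin{equation}\label{eq:x0}
x^0:=(1-f)y+f\,(u^T_1,\dots,u^T_{K-1}),\qquad y':=\Phi(x^0).
\end{equation}
We have $\gap(x^0)\ge f\gap(u^T)$ and
\[
|x^0|=1-\lambda\theta+f\lambda\theta+(1-f+f\delta^T)e+O(K^{-1}).
\]
So $x^0$ satisfies \eqref{eq:regular} with $\chi=\chi_0$. By \eqref{eq:phi1}, $y'$ is positive and decreasing, with $y'_1\le K^{-1/3}$. By \eqref{eq:phi3} and \eqref{eq:Ts},
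\[
\mu(y')\le(q+o(1))K^{2s/3}\le K^{2s/3}.
\]
Since $(\bar c+f)\lambda=\bar c$, we have $\bar\delta(1-\lambda\theta+f\lambda\theta+\bar c\rho)=1-\lambda\theta$. As $c-\bar c=O(\rho^r)$, equation \eqref{eq:phi2} gives
\[
|y'|-(1-\lambda\theta)=\delta(1-f+f\delta^T)e+O(K^{-1}).
\]
This lies in $[-K^{-1/2},K^{-1/2}]$ because $\delta$ is bounded away from one.

It remains to update $M$. Starting from $v^T_K:=u^T_K$, define payoffs for the line successively for $k=K+1,\dots,r$ by
\begin{equation}\label{eq:line}
v^0_k:=(1-\gamma)\rho^{k-1}+\gamma v^T_{k-1},\qquad
v^j_k:=(1-\delta)\rho^{k-1}+\delta v^{j-1}_k\quad(1\le j\le T).
\end{equation}
With $\xi:=\gamma\delta^T$, these imply $v^T_k=(1-\xi)\rho^{k-1}+\xi v^T_{k-1}$. By \eqref{eq:Ts}, the payoff $m:=v^T_r$ therefore satisfies
\begin{equation}\label{eq:m}
0\le m\le\frac{\rho^{r-1}}{1-\xi/\rho}+\xi^{r-K}
\le\Bigl(1+\frac\varepsilon2\Bigr)\rho^{r-1}+\rho^{3r/2}\le(1+\varepsilon)\rho^{r-1}.
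\end{equation}
Put $M':=(1-\gamma)\theta+\gamma m$. Then $M'=\lambda\theta+O(\rho^r)$.

We have shown that $(M,y)\mapsto(M',y')$ maps $\mathcal Z$ into itself. It is continuous, since every denominator $G(x^j)$ is positive. By Brouwer's theorem, it has a fixed point, which we use from now on. Complete the table \eqref{eq:line} by setting
\[
(v^0_1,\dots,v^0_K):=(M,y),\qquad (v^j_1,\dots,v^j_K):=u^j\quad(1\le j\le T).
\]

\paragraph{Step 4: The core is separated from the line.}
We claim that, in each phase $j$,
\begin{equation}\label{eq:sep}
v^j_k-v^j_{k'}=\Omega(K^{-3})\qquad\text{whenever }k\le K\text{ and }k<k'\le r.
\end{equation}
For $k'\le K$, this follows from \eqref{eq:phi1} and $M-y_1=\Omega(1)$. It remains to treat $k=K<k'$.

The equations in \eqref{eq:line} take weighted averages, and $\rho^{k'-1}\le\rho^K$. Induction on $k'$ thus gives $v^0_{k'}\le\gamma v^T_K+\rho^K$. By \eqref{eq:phi1} and \eqref{eq:x0},
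\[
v^0_K\ge\delta\bigl[(1-f)v^0_K+fv^T_{K-1}-\tau\bigr],
\]
so $v^0_K\ge\gamma v^T_{K-1}-O(\rho^K)$. Subtracting proves the claim in phase $0$.

For $j\ge1$, we have $x^j_K\ge v^{j-1}_K$; when $j=1$, this uses $M\ge y_{K-1}$. Hence $v^j_K\ge\delta(v^{j-1}_K-\tau)$, while $v^j_{k'}\le\delta v^{j-1}_{k'}+\rho^K$. Induction over the $T$ remaining phases proves \eqref{eq:sep}.

\paragraph{Step 5: The plans.}
A \emph{state} consists of a phase $j$ and a ranking of the $r$ agents whose ability is at least $\theta$. Its payoff vector gives $v^j_k$ to rank $k$. If $r=n$, rank $r$ is the last resort. If $r=n-1$, agent $1$ is the last resort in every state and is given $a_1$. Let $\U$ be the finite set of these vectors. The incumbent, queue, and line are as in Definition~\ref{def:rule}, with the line ending at rank $r$. The plan in a state of phase $j$ has four parts.

\emph{Registration.} An application by agent $i$ in one of the ranks $1,\dots,r-1$ is independently \emph{registered} with probability $\theta/\theta_i$. No other application is registered. Under the plan, these ranks are therefore registered independently with probability $\theta$.

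\emph{Selection.} The principal selects the incumbent, if there is one and he is registered. Failing that, she selects a registered queue member, using an independent random priority order that implements $p(x^j)$. Failing that, she selects the first registered member of the line. If nobody is registered, she selects the applicant with the smallest rank, or the last resort if no ranked agent applies. She thus selects a discerning applicant whenever there is one.

\emph{Transition.} With independent probability $\sigma(x^j)$, the registered queue members move behind the others, with order preserved within each group. In phase $0$, the incumbent is \emph{dismissed} if he is registered and fails, an event of probability $f$. He then moves to rank $r$, everyone else advances, and phase $T$ begins. Otherwise phase $0$ continues. Phase $j\ge1$ leads to phase $j-1$. When $j=1$, a rank is drawn independently from $\nu$ after any reshuffle, and its holder moves to the front while the others keep their order. Let $v'\in\U$ be the vector of the resulting state.

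\emph{Adjustments.} The continuation payoff is $v'+b$, where $b$ records the following payments of continuation payoff.
\begin{itemize}
\item A line member of rank $k<r$ who is not registered receives a bonus $c\rho^{k-1}$.
\item Let $z$ be the probability that none of ranks $1,\dots,r-1$ applies. If $r=n-1$ and rank $r$ abstains, he receives a bonus $cz$.
\item The current queue members share the cost of these bonuses equally. Its expectation is $\tau$, by \eqref{eq:tau}.
\item An unregistered applicant $i$ in one of the ranks $1,\dots,r-1$ pays a fee $cz_i$ to the current holder of rank $r$. Here $z_i\le\rho^{r-2}$ is his probability of selection conditional on being an unregistered applicant.
\end{itemize}

We check that $v'+b\in\conv\U$ for every realization. The coordinates of $b$ sum to zero, and their absolute values sum to $O(\rho^K)$. They are nonpositive in the current core. They are nonnegative in the current line, where any fee is covered by the payer's bonus. A dismissed incumbent pays nothing.

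Without a dismissal, net payers hold ranks at most $K$ in the new state, and net recipients hold larger ranks. After a dismissal, the same is true with $K-1$ in place of $K$. By \eqref{eq:sep}, $v'_i-v'_{i'}=\Omega(K^{-3})$ for each net payer $i$ and net recipient $i'$. Decompose $b$ into payments $b_{ii'}\ge0$ from net payers to net recipients. The numbers $b_{ii'}/(v'_i-v'_{i'})$ sum to $O(K^3\rho^K)<1$. Consider the lottery that exchanges the ranks of $i$ and $i'$ with this probability, making at most one exchange. Its expected payoff vector is $v'+b$, as required.

All the auxiliary draws above occur after applications are made and need not be public. Formally, the principal uses the induced distribution of selections given the applicants. For each outcome, $w$ is the average of $v'+b$ over the draws, conditional on the applicants and the selected agent. This conditional distribution does not depend on who is qualified or on the outcome. The averaging therefore leaves the terms of \eqref{eq:ic} unchanged, and $w\in\conv\U$.

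\paragraph{Step 6: Incentives and promises.}
Define the \emph{value} of an action as $c$ times the probability of selection plus the expected continuation payoff. An agent's generated payoff is $\delta$ times his expected value. For ranks $1,\dots,r-1$, the fee gives an unregistered application the same value as abstaining, regardless of qualification. For these ranks, it suffices to compare being registered with abstaining.

\emph{The queue.} Dismissal and the draw from $\nu$ are independent of the queue's registrations. By \eqref{eq:x1}, \eqref{eq:x0}, and $x^{j+1}=u^j$, holding place $k$ after the reshuffling step of phase $j$ is worth $x^j_k$ before adjustments. Write $x=x^j$ and $\sigma=\sigma(x)$. Abstaining in place $k$ has value
\[
(1-\sigma)x_k+\sigma(Ax)_k-\tau/d=\Phi(x)_k/\delta.
\]
Being registered lowers the expected continuation payoff by $\sigma(Ax-Rx)_k$. It yields selection with probability
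\[
\frac{\pi}{1-\rho^d}\cdot\frac{p_k(x)}{\theta}=\frac{\sigma(Ax-Rx)_k}{c},
\]
where the first factor is the probability that there is no registered incumbent. The member is therefore indifferent, and his generated payoff is $\Phi(x^j)_k$. This is his promised payoff; in phase $0$, we use $y'=y$.

\emph{The line.} A line member's action does not affect his coordinate of $v'$. At rank $k<r$, he is selected with probability $\rho^{k-1}$ if registered and receives the bonus $c\rho^{k-1}$ otherwise, so he is indifferent.

Rank $r$ is selected with probability $z$ if he applies. If he is discerning, his bonus makes him indifferent. His expected fee income is $c$ times the probability that an unregistered applicant of smaller rank is selected, namely $c(\rho^{r-1}-z)$.

Thus each rank $k>K$ has value $c\rho^{k-1}$ plus the expectation of his coordinate of $v'$. That expectation is $(1-f)v^0_k+fv^T_{k-1}$ in phase $0$ and $v^{j-1}_k$ in phase $j\ge1$. By \eqref{eq:line}, his generated payoff is $v^j_k$. If $r=n-1$, agent $1$ is selected with probability $a_1$ and has continuation payoff $a_1$, so his promise is also kept.

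\emph{The incumbent.} Abstaining has value $M$. Being registered has value $M+c-(1-\alpha)(M-m)$ if he is qualified, and $M+c-(1-\beta)(M-m)$ if he is not. Since $M=M'=(c\theta+fm)/(c+f)$, his generated payoff is $\delta[M+c\theta-f(M-m)]=M$. Moreover,
\[
M-m=\frac{c(\theta-m)}{c+f}.
\]
He is willing to apply when qualified, because $(1-\alpha)(\theta-m)\le f\le c+f$. He is willing to abstain when unqualified if and only if $c+f\le(1-\beta)(\theta-m)$, that is,
\[
c\le\theta(\alpha-\beta)-(1-\beta)m.
\]
This holds by \eqref{eq:cchoice} and \eqref{eq:m}.

Hence $\U$ is self-generating, and Lemma~\ref{lem:rec} yields a first-best equilibrium.\qed

\subsection{Proof of Theorem~\ref{thm:patient}}

\emph{Necessity.} In a first-best equilibrium, the agents' payoffs sum to one. By Lemma~\ref{lem:bounds}, each is at least $\rho^{n-1}$, strictly so for a discerning agent. Hence $n\rho^{n-1}<1$.

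Applying the lemma to a discerning agent also gives $\rho^{n-1}<\lambda\theta$. An agent who is never discerning has payoff $\rho^{n-1}$, so all on-path payoffs are at most $\lambda\theta$. The current last resort has at most $(1-\delta)\rho^{n-1}+\delta\lambda\theta<\lambda\theta$. Hence $1<n\lambda\theta$.

\emph{Sufficiency.} Let $H:=\{x\in\R^n:\sum_ix_i=0\}$ and $\bar u:=(1/n,\dots,1/n)$. Let $\mathbf e_i$ be the $i$th coordinate vector and put $h_i:=\mathbf e_i-\bar u\in H$.

A \emph{scheme} consists of a priority order, ending with the last resort, and a map $t$ from public outcomes $\omega$ to $H$, such that \eqref{eq:ic} holds with $c=1$ and $w=t$. The principal selects the first applicant in the order. The vector $p$ of selection probabilities is thus a permutation of $(\theta,\theta\rho,\dots,\theta\rho^{n-2},\rho^{n-1})$. For a unit vector $\zeta\in H$, the scheme's \emph{score} is
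\[
\zeta\cdot(p+\E t)-\max_\omega\zeta\cdot t(\omega).
\]
We show that every direction $\zeta$ has a scheme with positive score.

If $\zeta$ is not parallel to $h_i$, there is $g^i\in H$ with $g^i_i=1$ and $\zeta\cdot g^i=0$. To \emph{charge} agent $i$ means to add $-P_ig^i$ to $t$ whenever he applies. This exactly offsets his current gain from applying. It changes neither $\zeta\cdot t$ nor any other agent's incentives. Because $n\ge3$, the vector $\zeta$ is parallel to at most one $h_j$. There are three cases.
\begin{enumerate}
\item Suppose that $\zeta$ is parallel to no $h_j$. Choose the order so that $p$ is ordered like $\zeta$, and charge all discerning agents. Both vectors are nonconstant, since $\rho^{n-1}<1/n$. The score is $\zeta\cdot p=\frac1n\sum_{i<k}(\zeta_i-\zeta_k)(p_i-p_k)>0$.
\item Suppose that $\zeta=-h_j/\|h_j\|$. Make $j$ the last resort and charge everyone else. The score is $(1/n-\rho^{n-1})/\|h_j\|>0$.
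\item Suppose that $\zeta=h_j/\|h_j\|$. Put $j$ first and charge the other discerning agents. If $j$ is selected and fails, transfer $1/(1-\beta)$ from him to the last resort. His net gain from applying is zero when unqualified and $\lambda$ when qualified, so \eqref{eq:ic} holds. The score is $(\lambda\theta-1/n)/\|h_j\|>0$.
\end{enumerate}

The score of a fixed scheme is continuous in $\zeta$. By compactness, there are $\kappa>0$ and finitely many schemes such that, in every direction, one of them scores at least $2\kappa$. Let $\U$ be the sphere of radius $\kappa$ around $\bar u$ in $\bar u+H$. For $u=\bar u+\kappa\zeta$, take such a scheme and set
\[
w(\omega):=u+cD(\omega),\qquad D(\omega):=u-p-\E t+t(\omega)\in H.
\]
This plan satisfies \eqref{eq:ic} and generates $u$. Moreover, $\zeta\cdot D(\omega)\le-\kappa$, and $\|D(\omega)\|\le C$ for a constant $C$ independent of $u$, $\omega$, and $c$. Therefore
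\[
\|w(\omega)-\bar u\|^2\le\kappa^2-2c\kappa^2+c^2C^2\le\kappa^2
\]
whenever $c\le2\kappa^2/C^2$. For such $c$, the set $\U$ is self-generating.\qed

\subsection{Proof of Proposition~\ref{prop:lr}}

We first derive the equilibrium condition for the last-resort rule. Put $\pi:=1-\rho^{n-1}$. Let $v_D$ and $v_L$ be the payoffs of a discerning agent and of the last resort when everyone follows the rule, and let $\Delta:=v_D-v_L$. Promise keeping gives
\[
cv_D=\frac{\pi}{n-1}\bigl(c-(1-\alpha)\Delta\bigr),\qquad
cv_L=c\rho^{n-1}+\pi(1-\alpha)\Delta,
\]
and hence
\[
\Delta=\frac{c(1-n\rho^{n-1})}{(n-1)c+n(1-\alpha)\pi}.
\]
The constraints \eqref{eq:ic} reduce to $(1-\alpha)\Delta\le c\le(1-\beta)\Delta$. The first always holds strictly. The second is equivalent to $c\le c^{\mathrm{LR}}$.

If $c^{\mathrm{LR}}\le0$, the proposition follows from Theorem~\ref{thm:patient}. Suppose that $c^{\mathrm{LR}}>0$. For any $c$, let $v^\ell$ be the payoff vector of the rule when $\ell$ is the last resort. For $j\ne\ell$, put
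\[
g^{\ell j}:=\sum_{i\ne\ell,j}\mathbf e_i-(n-2)\mathbf e_j,
\qquad\text{so that}\qquad\sum_{j\ne\ell}g^{\ell j}=0.
\]

Given $\eta>0$, define plan $(\ell,j)$ as follows. The last resort is $\ell$. Agent $j$ is selected only if he is the sole discerning applicant, and the principal chooses uniformly among the other discerning applicants when there are any. If a discerning agent $i$ fails, the continuation payoff is $v^i$. If some agent $i$ is the sole discerning applicant and succeeds, it is $v^\ell+\eta g^{\ell i}$. Otherwise it is $v^\ell$.

The terms in $\eta$ have mean zero. The plan therefore gives $v_L$ to the last resort. It gives $\delta[v_D+p_i(c-(1-\alpha)\Delta)]$ to a discerning agent selected with ex ante probability $p_i$. Since $p_j=\theta\rho^{n-2}<\pi/(n-1)$, it generates $v^\ell+\kappa g^{\ell j}$, where
\[
\kappa:=\frac{\delta\bigl(c-(1-\alpha)\Delta\bigr)}{n-2}\Bigl(\frac{\pi}{n-1}-\theta\rho^{n-2}\Bigr)>0.
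\]
Let $\U$ consist of these generated vectors. For each $\ell$, their average over $j$ is $v^\ell$. All continuation payoffs thus lie in $\conv\U$ if $\eta\le\kappa$.

Consider $c=c^{\mathrm{LR}}$. At $\eta=0$, each discerning agent's first inequality in \eqref{eq:ic} binds, and his second is strict. A positive $\eta$ raises $W_i^0$ by $\eta(n-2)\alpha\theta\rho^{n-3}>0$ and weakly lowers $W_i^U$. For a small $\eta\in(0,\kappa)$, both inequalities are therefore strict in every plan. By continuity, they remain strict, and $\eta<\kappa$ continues to hold, at some $c>c^{\mathrm{LR}}$. At that $c$, the set $\U$ is self-generating, so $c^*>c^{\mathrm{LR}}$.\qed

\end{document}
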